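\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{Stabilization of Hyperbolic Systems with Uncertain Time Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Since the examples of Datko, Lagnese and Polis it has been known that time-invariant linear feedback cannot stabilize an undamped hyperbolic system exponentially and also tolerate small delays in the loop. We show that linear periodic feedback can. Two classes of plants are treated. The first consists of difference equations with several, possibly non-commensurate, delays, which describe networks of strings and transport equations. If such a plant can be stabilized at a given exponential rate when its delays are known, then one linear periodic output feedback achieves the same rate for all small errors in the actuator lags, the sensor lags and the basic delays of the plant. A pair of rank conditions is necessary and sufficient. The second class consists of all exactly controllable and observable conservative systems in Hilbert space. For these, one linear periodic feedback brings the state to rest in finite time, for every loop delay in a prescribed, arbitrarily long, interval.
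\end{abstract}

\section{Introduction}

We study feedback stabilization of the system of difference equations
\begin{equation}
\label{plant}
\left\{
\begin{array}{l}
x\;=\;\sum_{k}A_{k}S_{k\cdot h}\,x\;+\;\sum_{k}B_{k}S_{k\cdot h}\,S_{a}u\;+\;d\,,\\[2mm]
y\;=\;S_{b}\sum_{k}C_{k}S_{k\cdot h}\,x\;+\;v\,,
\end{array}
\right.
\end{equation}
with state $x(t)\in\R^{n}$, control $u(t)\in\R^{m}$ and output $y(t)\in\R^{m'}$. Here $(S_{\theta}f)(t):=f(t-\theta)$, and $h=(h_{1},\ldots,h_{N})$ is a vector of positive `basic delays'. The sums run over finitely many vectors $k$ of non-negative integers. The operators $S_{a}$ and $S_{b}$ delay the individual components of the control and the output by `lags' $a_{1},\ldots,a_{m}\geq0$ and $b_{1},\ldots,b_{m'}\geq0$. All signals vanish for $t<0$. The terms $d(.)$ and $v(.)$ are disturbances, and initial data are represented by disturbances supported in a fixed bounded interval.

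Integration along characteristics puts a network of transport equations or strings in this form, with the transit times as delays. The simplest example is the string
\begin{equation}
\label{string}
\xi_{tt}=\xi_{ss}\ \mbox{ on }(0,h/2),\quad \xi(t,0)=0,\quad \xi_{s}(t,h/2)=u(t-a),\quad y(t)=\xi_{t}(t-b,h/2).
\end{equation}
Write $\xi(t,s)=\phi(t+s)-\phi(t-s)$ and $x(t):=\phi'(t+h/2)$. Then
\begin{equation}
\label{string2}
x(t)=-x(t-h)+u(t-a),\qquad y(t)=x(t-b)-x(t-h-b),
\end{equation}
and the energy of the string at time $t$ is $\int_{t-h}^{t}x(s)^{2}ds$.

When $a=b=0$, the feedback $u=-y$ brings the string to rest in finite time. Datko, Lagnese and Polis \cite{DLP} found that velocity feedback of this kind is destabilized by arbitrarily small lags, and Datko \cite{Datko} showed that the phenomenon is widespread (see \cite{NP} for several space dimensions). General theorems followed \cite{GS,LRW,LT,RT}. In outline, they say that if a plant has infinitely many poles in the closed right half-plane, then no stabilizing linear time-invariant controller has a positive delay margin. Errors in the transit times cause related difficulties \cite{HVL}. A lag that is known exactly can be compensated \cite{GXH}. Designs that tolerate unknown lags rely on viscosity \cite{BCH}, or on the high frequencies of the plant being damped already \cite{AAMD}. In current work the latter property is imposed as a necessary condition for delay-robust exponential stabilization; see, e.g., \cite[Assumption 2.1]{BAB}.

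The impossibility theorems concern time-invariant controllers, however. They leave the following question open: {\it can a plant with undamped or unstable high frequencies be stabilized exponentially by some linear feedback, uniformly with respect to all small delays?} We know of no earlier answer, even for (\ref{string}). We show that the answer is yes. The results and their relation to earlier work can be summarized under four headings.

{\it Uncertain Lags and Transit Times:} For the system (\ref{plant}), robustness imposes no condition on the plant beyond those needed for stabilization with known delays, and it costs nothing in the decay rate (Thm.~\ref{main}). The plant may be exponentially unstable at high frequencies. Each actuator and each sensor may have its own unknown lag, and the basic delays may be in error as well. In particular, the string (\ref{string}) can be stabilized at any exponential rate, although its length and both lags are known only approximately.

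{\it Conservative Systems:} When only the loop delay is unknown, there is a short construction that applies to every exactly controllable and observable conservative system (Thm.~\ref{cons}). It covers waves in any space dimension, beams, plates and Schr\"odinger equations, whenever these two properties hold. Stabilization takes finite time, and the delay need not be small.

{\it Time-Varying Feedback:} For finite-dimensional plants, Khargonekar, Poolla and Tannenbaum \cite{KPT} showed that periodic controllers can enlarge stability margins, and Miller and Davison \cite{MD} obtained arbitrarily large delay margins by this means. The division of each period into a probing phase and a control phase comes from that literature. In finite dimensions a small delay is a small perturbation, whereas $S_{\theta}-I$ has norm $2$ on $L^{2}$ for every $\theta\neq0$. We deal with this by changing the time scale of stored signals. A signal that is compressed by a factor $\kappa$, delayed by an unknown amount $\theta$ and expanded again has been delayed by $\kappa\theta$. The controller can therefore apply any multiple of $\theta$ by linear operations, without ever estimating $\theta$. The case $\kappa=-1$ is the principle behind Hahn's spin echo \cite{Hahn} and Fink's time-reversal mirror \cite{Fink}.

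{\it Non-Commensurate Delays:} To stabilize (\ref{plant}), many compressed signals must travel through the plant at once, and their echoes must stay apart under all the delays. We use the device by which Boccia and Vinter \cite{BV}, building on Warga and Zhu \cite{WZ}, proved the integral Weierstrass condition for problems with non-commensurate control delays. Simultaneous rational approximation provides a short period of which every delay is almost an integer multiple, so a switching pattern with that period is almost invariant under all the delays. In \cite{BV} the pattern interleaves two control functions. Here it divides the time axis into many `lanes', each of which serves as a separate channel through the plant.

{\it Notation:} We write $|.|$ for the Euclidean norm and the induced matrix norm, and $\one_{I}$ for the indicator function of a set $I$. A {\it signal} is a locally square integrable function on $\R$ that vanishes on $(-\infty,0)$. The $L^{2}$ norm over $\R$ is $\|f\|$, and the $L^{2}$ norm over an interval $I$ is $\|f\|_{I}$. For $\gamma\in\R$,
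$$
\|f\|_{\gamma}:=\Big(\int e^{2\gamma t}|f(t)|^{2}dt\Big)^{1/2}.
$$
A map between spaces of signals is {\it causal} if, for each $t$, its value on $[0,t]$ depends only on the restriction of its argument to $[0,t]$. For an integer vector $k$ we put $z^{k}:=\prod_{i}z_{i}^{k_{i}}$. The {\it exponents} of a series $\sum F_{k}z^{k}$ are the vectors $k$ with $F_{k}\neq0$.

\section{Stabilization of Difference Equations with Uncertain Delays}

Collect the delays in one vector $\tau=(h,a,b)\in\R^{D}$, where $D=N+m+m'$, and denote the system (\ref{plant}) by $(\Sigma_{\tau})$. A nominal value $\bar\tau=(\bar h,\bar a,\bar b)$ is given. Define
$$
A(z):=\sum_{k}A_{k}z^{k},\qquad B(z):=\sum_{k}B_{k}z^{k},\qquad C(z):=\sum_{k}C_{k}z^{k}.
$$
The hypotheses are:
\begin{itemize}
\item[(H1):] $A(.)$, $B(.)$ and $C(.)$ are matrix polynomials with real coefficients, and $A(0)=0$.
\item[(H2):] The numbers $\bar h_{1},\ldots,\bar h_{N}$ are positive and linearly independent over the rationals. The entries of $\bar a$ and $\bar b$ are non-negative.
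\end{itemize}
The nominal lags are otherwise arbitrary. In the classical examples they are zero.

A {\it controller} is a causal map $K$ from output signals to control signals. Take $\gamma>0$. We say that $K$ {\it stabilizes $(\Sigma_{\tau})$ at rate $\gamma$} if two conditions hold. First, for all signals $(d,v)$ the equations (\ref{plant}) and $u=Ky$ have a unique solution, and it depends causally on $(d,v)$. Second, there is a constant $c$ such that
\begin{equation}
\label{stab}
\|x\|_{\gamma}+\|u\|_{\gamma}\;\leq\;c\,(\|d\|_{\gamma}+\|v\|_{\gamma})\quad\mbox{for all }(d,v).
\end{equation}
A {\it linear periodic controller} is a controller that is linear, is bounded on $L^{2}$ and satisfies $KS_{P}=S_{P}K$ for some $P>0$. Finally, let
$$
{\cal Z}_{\gamma}:=\{z\in\C^{N}\,:\ \mbox{for some }\sigma\geq-\gamma,\ \ |z_{i}|=e^{-\sigma\bar h_{i}}\mbox{ for }i=1,\ldots,N\}.
$$

\begin{thm}
\label{main}
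Assume (H1) and (H2), and take $\gamma>0$. The following conditions are equivalent.
\begin{itemize}
\item[(a):] (nominal stabilization) Some controller, linear or not, stabilizes $(\Sigma_{\bar\tau})$ at rate $\gamma$.
\item[(b):] (rank conditions) For every $z\in{\cal Z}_{\gamma}$,
$$
\rank\,[\,I-A(z),\ B(z)\,]=n\quad\mbox{and}\quad
\rank\left[\begin{array}{c}I-A(z)\\ C(z)\end{array}\right]=n\,.
$$
\item[(c):] (robust stabilization) There exist $\epsilon_{0}>0$ and a linear periodic controller that stabilizes $(\Sigma_{\tau})$ at rate $\gamma$ for every $\tau$ with non-negative entries and $|\tau-\bar\tau|\leq\epsilon_{0}$. The constant in (\ref{stab}) is independent of $\tau$.
\end{itemize}
\end{thm}

The theorem is proved in Section \ref{proofmain} and the Appendix.

{\bf Comments}
\begin{itemize}
\item[(a):] For the string (\ref{string2}) we have $I-A=1+z$, $B=1$ and $C=1-z$, so the rank conditions hold for every $\gamma$. They also hold for every $\gamma$ for the plant $x(t)=2x(t-h)+u(t-a)$, $y(t)=x(t-b)$, whose poles all lie on a vertical line in the open right half-plane. The rank conditions are analogues, for stabilization, of the Hautus tests studied in \cite{CFMS}. The substance of the theorem is that they imply (c).
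\item[(b):] Inequality (\ref{stab}) implies that the response to initial data decays like $e^{-\gamma t}$ in the energy norm. It also bounds the effect of actuator and sensor noise.
\item[(c):] (H2) does not restrict the nominal plant, since finitely many positive numbers can always be written as non-negative integer combinations of rationally independent positive numbers. It does determine which errors are allowed. Rationally independent transit times may all vary freely. If the transit times satisfy rational relations, the theorem covers those errors that preserve the relations. In both cases every lag may vary freely.
\item[(d):] The delays are unknown but constant in time. The controller stores and replays signals without any limit on bandwidth. The margin $\epsilon_{0}$ given by the proof is very small, and we make no attempt to optimize it.
\end{itemize}

\section{Stabilization of Conservative Systems with an Unknown Loop Delay}

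We turn to plants of a more general type, for which the uncertainty is confined to one actuator lag $a$ and one sensor lag $b$:
$$
(\Sigma^{C}_{a,b})\quad
\left\{
\begin{array}{l}
\dot x(t)={\cal A}x(t)+{\cal B}u(t-a),\qquad x(0)=x_{0},\\
y(t)={\cal C}x(t-b).
\end{array}
\right.
$$
The state, control and output take values in real Hilbert spaces ${\cal X}$, ${\cal U}$ and ${\cal Y}$. (A complex space is regarded as a real one.) The operators ${\cal B}$ and ${\cal C}$ may be unbounded, and solutions are understood in the usual mild sense \cite{TW}. We assume that, for some $T>0$:
\begin{itemize}
\item[(HC1):] ${\cal A}$ generates a strongly continuous group $G(t)$ of isometries of ${\cal X}$.
\item[(HC2):] (exact controllability) The map $\Phi u:=\int_{0}^{T}G(-t){\cal B}u(t)dt$ is bounded from $L^{2}(0,T;{\cal U})$ onto ${\cal X}$.
\item[(HC3):] (exact observability) The map $\Psi\xi:={\cal C}G(.)\xi$ extends to an operator from ${\cal X}$ to $L^{2}(0,T;{\cal Y})$ that is bounded above and below.
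\end{itemize}
The controller below uses the output only on intervals in which the observed motion is unforced. No hypothesis on the transfer function is therefore needed.

\begin{thm}
\label{cons}
Assume (HC1)--(HC3). Take any $\ell>0$ and put $P:=2\ell+4T$. There exist a linear periodic controller of period $P$ and a constant $c$ with the following properties. For all $a,b\geq0$ with $a+b\leq\ell$, all $x_{0}\in{\cal X}$ and all initial control histories in $L^{2}(-\ell,0;{\cal U})$, the closed loop solution of $(\Sigma^{C}_{a,b})$ satisfies
\begin{itemize}
\item[(a):] $u(t)=0$ for $t\geq P$, and $x(t)=0$ for $t\geq P+\ell$,
\item[(b):] $\sup_{t\geq0}|x(t)|_{\cal X}+\|u\|_{[0,P]}\leq c\,(|x_{0}|_{\cal X}+\|u\|_{[-\ell,0]})$.
\end{itemize}
\end{thm}

{\bf Comments}
\begin{itemize}
\item[(a):] The hypotheses hold, for example, for the wave equation on a smooth bounded domain, with a force applied and the velocity measured in a region satisfying the geometric control condition \cite{BLR}. Many examples involving beams, plates and Schr\"odinger equations can be found in \cite{TW}.
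\item[(b):] Neither theorem contains the other. Thm.~\ref{cons} allows large lags, but requires the plant to be conservative and exactly known. Thm.~\ref{main} allows unstable plants, errors inside the plant and different lags in different channels.
\end{itemize}

\section{Proof of Theorem \ref{main}}
\label{proofmain}

Clearly (c) implies (a). We prove that (b) implies (c) in Steps 1--4, and that (a) implies (b) in Step 5.

Assume (b). We first impose three additional hypotheses, (A1)--(A3), and then remove them one at a time. The first is:
\begin{itemize}
\item[(A1):] All entries of $\bar a$ and $\bar b$ are positive.
\end{itemize}

Introduce one new variable for each lag, so that $z$ and $k$ now have $D$ components. Let $Z_{a}$ and $Z_{b}$ be the diagonal matrices of the new variables, and put $\tilde B:=BZ_{a}$ and $\tilde C:=Z_{b}C$. For a constant $c_{0}>0$, define
$$
\Gamma:=\{k\in\Z^{D}\,:\,|k|\leq c_{0}\,k\cdot\bar\tau\},\qquad
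\Gamma(t):=\{k\in\Gamma\,:\,k\cdot\bar\tau\leq2t\}.
$$
The set $\Gamma$ is closed under addition, and $\Gamma(t)$ has at most $(4c_{0}t+1)^{D}$ elements. For a matrix series $F=\sum F_{k}z^{k}$ put
$$
|F|_{\beta}:=\sum|F_{k}|\,e^{\beta k\cdot\bar\tau}.
$$
These norms are submultiplicative.

\begin{lem}
\label{bezout}
There exist $c_{0}>0$, $\alpha>0$ and real matrix series $X,Y,X',Y'$ of finite norm $|.|_{\gamma+2\alpha}$, such that the exponents of these series and of $A,\tilde B,\tilde C$ lie in $\Gamma$, and
\begin{equation}
\label{bez}
(I-A)X+\tilde BY=I,\qquad X'(I-A)+Y'\tilde C=I.
\end{equation}
\end{lem}

\begin{proof}
Let ${\cal W}$ be the Banach algebra of complex scalar series with exponents in $\{k\in\Z^{N}:k\cdot\bar h\geq0\}$ and finite norm $|.|_{\gamma}$. Its characters are known \cite{AS}, and we recall the argument. For a character $\psi$, the function $\phi(k):=\psi(z^{k})e^{-\gamma k\cdot\bar h}$ is multiplicative and $|\phi|\leq1$. Hence $|\phi(k)|$ is a non-increasing function of $k\cdot\bar h$.

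Suppose that $\phi$ has a zero. By (H2), each $k\neq0$ has $k\cdot\bar h>0$, so $\phi(k)^{j}=\phi(jk)=0$ for large $j$. In this case $\psi$ assigns to each series its constant term. Suppose instead that $\phi$ has no zero. It then extends to a homomorphism from $\Z^{N}$ to $\C\setminus\{0\}$, so $-\log|\phi(k)|=k\cdot\lambda$ for some $\lambda\in\R^{N}$. Since $k\cdot\lambda\geq0$ whenever $k\cdot\bar h\geq0$, the vector $\lambda$ is a non-negative multiple of $\bar h$. In this case $\psi$ is evaluation at a point of ${\cal Z}_{\gamma}$.

By (b) and $A(0)=0$, no character annihilates all the $n\times n$ minors of $[I-A,\,B]$. The minors therefore generate the unit ideal, and Cramer's rule gives a right inverse of $[I-A,\,B]$ over ${\cal W}$. Take the real parts of its coefficients, and truncate to a sufficiently long finite sum that includes the constant term. We obtain
$$
(I-A)X_{0}+BY_{0}=I-F,
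$$
where $X_{0}$, $Y_{0}$ and $F$ are finite sums, $F$ has no constant term and $|F|_{\gamma}<1$. For small $\alpha>0$ we still have $|F|_{\gamma+2\alpha}<1$. Take an integer $r$ with $r\min_{i}\bar h_{i}>\max_{j}\bar a_{j}$, and set
$$
X:=\sum_{i=0}^{r-1}A^{i}+X_{0}(I-F)^{-1}A^{r},\qquad Y:=Z_{a}^{-1}Y_{0}(I-F)^{-1}A^{r}.
$$
These satisfy the first identity in (\ref{bez}). The second is obtained in the same way after transposition. By the choice of $r$ and (A1), all the non-zero exponents in question are sums of vectors from a finite set on which $k\cdot\bar\tau>0$. They therefore lie in $\Gamma$ if $c_{0}$ is large.
\end{proof}

Write $\epsilon:=\tau-\bar\tau$. We consider only $|\epsilon|\leq\epsilon_{0}$, where $\epsilon_{0}$ is so small that $\tau$ has positive entries,
$$
c_{0}\epsilon_{0}\leq\tfrac12\quad\mbox{and}\quad(\gamma+\alpha)c_{0}\epsilon_{0}\leq\alpha.
$$
It will be reduced further below. For $k\in\Gamma$ we have $|k\cdot\epsilon|\leq c_{0}\epsilon_{0}\,k\cdot\bar\tau$. A series $F$ with exponents in $\Gamma$ thus acts causally on signals, by
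$$
F[\tau]f:=\sum F_{k}S_{k\cdot\tau}f,
$$
and only the terms with $k\in\Gamma(t)$ contribute on $[0,t]$. Products of series act as products of operators. We write $Ff$ for $F[\tau]f$ when $\tau$ is understood. The plant is then
$$
(I-A)x=\tilde Bu+d,\qquad y=\tilde Cx+v.
$$
The operators $A,\tilde B,\tilde C,X,Y,X',Y'$ are bounded for the norms $\|.\|_{\gamma}$ and $\|.\|_{\gamma+\alpha}$, uniformly in $\tau$.

Put $\Delta:=\det(I-A)=\sum\Delta_{k}z^{k}$. Choose $\omega>0$ such that $|A|_{-\omega/2}\leq\frac12$ and $|\Delta-1|_{-\omega/2}\leq\frac12$. Then $(I-A)^{-1}$ and $\Delta^{-1}$ have finite norm $|.|_{-\omega/2}$. For any series $F$ with exponents in $\Gamma$,
\begin{equation}
\label{growth}
\sum_{k\in\Gamma(t)}|F_{k}|\leq e^{\omega t}|F|_{-\omega/2}\,,\qquad\mbox{so}\qquad
\|Ff\|_{[0,t]}\leq e^{\omega t}|F|_{-\omega/2}\,\|f\|_{[0,t]}\,.
\end{equation}
Define the transfer series and the free motion by
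$$
H:=\tilde C(I-A)^{-1}\tilde B,\qquad x^{0}:=(I-A)^{-1}d,\qquad y^{0}:=\tilde Cx^{0}+v,
$$
so that $y=y^{0}+Hu$. Let $V\subset\R^{D}$ be the linear span of the exponents of $H$. We suppose that $H\neq0$; the case $H=0$ is settled in Step 3. Let $\ell$ be a positive integer exceeding $2k\cdot\bar\tau$ for every exponent $k$ of $A$, $\tilde B$ and $\tilde C$. The other two additional hypotheses are:
\begin{itemize}
\item[(A2):] $\epsilon\in V$.
\item[(A3):] $d(.)$ and $v(.)$ are supported in $[0,\ell]$.
\end{itemize}

The next lemma is the main tool. It says that the controller can apply any finite family of the unknown shifts $S_{k\cdot\tau}$ to a stored signal, in a time that does not depend on the family. The accuracy depends on the amplitude of the probing control and on how well the free output is known.

\begin{lem}
\label{echo}
There exist a positive integer $L$ and a constant $c_{1}$, depending only on the nominal plant, with the following property. Take positive integers $T_{0}$ and $J'$, and put $T_{j}:=T_{0}+jL$. For $j=1,\ldots,J'$ take a non-empty finite set $\Gamma_{j}\subset\Z^{D}$, a dimension $n_{j}$ and an amplitude $\mu_{j}>0$. Then there exist $\epsilon_{1}>0$ and, for each $j$, a bounded linear procedure (`round $j$'), independent of $\tau$, such that:
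\begin{itemize}
\item[(i):] At time $T_{j-1}$, round $j$ receives two stored $L^{2}$ functions: an $\R^{n_{j}}$-valued $g(.)$ supported in $[0,T_{j-1}]$, and an $\R^{m'}$-valued $\hat w(.)$. From these and from $y(.)$ it generates causally the control $p_{j}(.)$ on $[T_{j-1},T_{j}]$. At time $T_{j}$ it returns functions $\hat g_{k}(.)$, $k\in\Gamma_{j}$.
\item[(ii):] Suppose that $\epsilon\in V$, $|\epsilon|\leq\epsilon_{1}$, $u=0$ on $[0,T_{0}]$, and the rounds are run in succession. Then in round $j$, with $e:=\|y^{0}-\hat w\|_{[T_{j-1},T_{j}]}$,
\begin{eqnarray*}
\|\hat g_{k}-S_{k\cdot\tau}g\|&\leq&c_{1}n_{j}T_{j}\;e/\mu_{j}\qquad\mbox{for all }k\in\Gamma_{j},\\
\|p_{j}\|&\leq&c_{1}n_{j}T_{j}\,(\#\Gamma_{j})\,(\mu_{j}\|g\|+e).
\end{eqnarray*}
\end{itemize}
\end{lem}

The proof is in the Appendix.

{\bf Step 1:} {\it Assume (A1) and take $\eta>0$. There exist an integer $P>\ell$, a number $\epsilon_{0}>0$ and a bounded linear causal controller $K_{0}$ on $[0,P]$ such that, whenever $|\epsilon|\leq\epsilon_{0}$ and (A2) and (A3) hold,}
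\begin{equation}
\label{contract}
\|(x,u)\|_{[P-\ell,P]}\leq\eta\,e^{-\gamma P}\varphi,\qquad\mbox{\it where }\ \varphi:=\|d\|+\|v\|.
\end{equation}

The controller first records the free output. It then uses several rounds of large probes to predict the free output very accurately. Given this prediction, one round of very small probes suffices to compute a control that removes both the free motion and the effect of the large probes.

Fix an integer $J$ such that
\begin{equation}
\label{J}
\alpha J/4\;\geq\;\gamma+2\omega+\alpha.
\end{equation}
Put $T_{0}:=(n+2)\ell$, $J':=J+1$ and $T^{*}:=T_{J+1}$. Let $P>T^{*}$ be an integer, to be chosen at the end of this step, and put $M:=e^{\alpha P/2}$. We apply Lemma \ref{echo} with
$$
\Gamma_{j}=\Gamma(T^{*}),\ \ \mu_{j}=M\quad\mbox{for }j\leq J,\qquad\Gamma_{J+1}=\Gamma(P),\ \ \mu_{J+1}=M^{-J/2}.
$$
The dimensions $n_{j}$ are those of the data specified below, and depend only on the plant. We require $\epsilon_{0}\leq\min\{\epsilon_{1},M^{-J}\}$. In this step $c$ denotes constants that may depend on the plant, $\gamma$ and $J$, but not on $P$, $\tau$, $d$ or $v$.

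{\it Recording.} Set $u=0$ on $[0,T_{0}]$, so that $y=y^{0}$ there. By (A3), the signal
$$
\Delta y^{0}=\tilde C\adj(I-A)\,d+\Delta v
$$
is supported in $[0,(n+1)\ell]$. Fix a Lipschitz function $\chi(.)$ that equals $0$ for $t\leq(n+1)\ell$ and $1$ for $t\geq T_{0}$, and put $w:=\chi y^{0}$. Since $\chi\,\Delta y^{0}=0$,
\begin{equation}
\label{comm}
\Delta w\;=\;\sum_{k}\Delta_{k}S_{k\cdot\tau}\big[\big(\chi-\chi(.+k\cdot\tau)\big)\,y^{0}\big].
\end{equation}
Let $g(.)$ be the vector with blocks $\big(\chi-\chi(.+k\cdot\bar\tau)\big)y^{0}$, one for each exponent $k$ of $\Delta$. It is supported in $[0,T_{0}]$, so the controller knows it at time $T_{0}$, and $\|g\|\leq c\varphi$. Let $W$ be $\Delta^{-1}$ times the block row with blocks $\Delta_{k}z^{k}I$. By (\ref{comm}) and the Lipschitz continuity of $\chi$,
\begin{equation}
\label{predictor}
w=Wg+\Delta^{-1}f\quad\mbox{for some signal $f$ with}\quad\|f\|\leq c|\epsilon|\varphi\leq cM^{-J}\varphi.
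\end{equation}

{\it Prediction.} Put $w_{0}:=0$. For $j=1,\ldots,J$, run round $j$ with the data $g$ and $\hat w=w_{j-1}$, and use its results to form
$$
w_{j}:=\sum_{k\in\Gamma(T^{*})}W_{k}\,\hat g_{k}.
$$
Let $e_{j}:=\|w-w_{j}\|_{[0,T^{*}]}$. Recall that $w=y^{0}$ on $[T_{0},\infty)$. Lemma \ref{echo}, (\ref{growth}) and (\ref{predictor}) give
$$
e_{0}\leq c\varphi,\qquad e_{j}\leq c\,(e_{j-1}/M+M^{-J}\varphi),\qquad\|p_{j}\|\leq c\,(M\varphi+e_{j-1}).
$$
Hence, with $p:=p_{1}+\ldots+p_{J}$,
\begin{equation}
\label{boot}
e_{J}\leq cM^{-J}\varphi\qquad\mbox{and}\qquad\|p\|\leq cM\varphi.
\end{equation}
Thus each round gains a factor $M$ in accuracy, while the probes remain of size $M$.

{\it An ideal control.} Take an integer $r\geq2T^{*}/\min_{i}\bar h_{i}$, independent of $P$. Every signal in the range of $A^{r}$ vanishes on $[0,T^{*}]$. By (\ref{bez}), the series $X_{r}:=\sum_{i=0}^{r-1}A^{i}+XA^{r}$ satisfies
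\begin{equation}
\label{late}
(I-A)X_{r}+\tilde BYA^{r}=I.
\end{equation}
The second identity in (\ref{bez}) gives
$$
x^{0}-Y'w=X'd+Y'\big((1-\chi)y^{0}-v\big).
$$
The arguments of $X'$ and $Y'$ on the right are supported in $[0,T_{0}]$, so $\|x^{0}-Y'w\|_{\gamma+\alpha}\leq c\varphi$. The same bound therefore holds for
$$
d^{\sharp}:=(I-A)Y'w=d-(I-A)(x^{0}-Y'w).
$$
Define
$$
u^{\sharp}:=p-YA^{r}(d^{\sharp}+\tilde Bp),\qquad x^{\sharp}:=x^{0}-Y'w+X_{r}(d^{\sharp}+\tilde Bp).
$$
By (\ref{late}), $(I-A)x^{\sharp}=d+\tilde Bu^{\sharp}$, so $x^{\sharp}$ is the state produced by $u^{\sharp}$. Since $p$ is supported in $[0,T_{J}]$, (\ref{boot}) yields
\begin{equation}
\label{ideal}
\|x^{\sharp}\|_{\gamma+\alpha}+\|u^{\sharp}\|_{\gamma+\alpha}\leq cM\varphi.
\end{equation}

{\it Approximation of the ideal control.} Define the series $U$ and the signal $u^{*}$ by
$$
U:=-YA^{r}\,[\,(I-A)Y'W,\ \tilde B\,],\qquad u^{*}:=U(g,p).
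$$
Then $|U|_{-\omega/2}\leq c$, and $u^{*}$ vanishes on $[0,T^{*}]$. By (\ref{predictor}),
$$
p+u^{*}-u^{\sharp}=YA^{r}(I-A)Y'\Delta^{-1}f,
$$
and so, by (\ref{growth}),
\begin{equation}
\label{err1}
\|p+u^{*}-u^{\sharp}\|_{[0,P]}\leq ce^{\omega P}M^{-J}\varphi.
\end{equation}
Run round $J+1$ with the data $(g,p)$ and $\hat w=w_{J}$. From its results form $\hat u:=\sum_{k\in\Gamma(P)}U_{k}\hat g_{k}$. Note that $\#\Gamma(P)\leq ce^{\omega P}$. Lemma \ref{echo}, (\ref{growth}) and (\ref{boot}) give
\begin{equation}
\label{err2}
\|\hat u-u^{*}\|_{[0,P]}\leq ce^{\omega P}M^{-J/2}\varphi,\qquad\|p_{J+1}\|\leq ce^{\omega P}M^{1-J/2}\varphi.
\end{equation}
On $[T^{*},P]$ the controller plays the stored function $\hat u$. The complete control is
$$
u=p+p_{J+1}+\one_{[T^{*},P]}\,\hat u.
$$
It is a bounded linear causal function $K_{0}y$ of the output, and $K_{0}$ does not depend on $\tau$.

{\it Conclusion.} By (\ref{err1}) and (\ref{err2}), $\|u-u^{\sharp}\|_{[0,P]}\leq ce^{\omega P}M^{1-J/2}\varphi$. Since $x-x^{\sharp}=(I-A)^{-1}\tilde B(u-u^{\sharp})$, (\ref{growth}) gives $\|x-x^{\sharp}\|_{[0,P]}\leq ce^{2\omega P}M^{1-J/2}\varphi$. Combine these bounds with (\ref{ideal}), and use $M=e^{\alpha P/2}$ and (\ref{J}):
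$$
e^{\gamma P}\|(x,u)\|_{[P-\ell,P]}\;\leq\;c\,\big(Me^{-\alpha P}+e^{(\gamma+2\omega)P}M^{1-J/2}\big)\varphi\;\leq\;2c\,e^{-\alpha P/2}\varphi.
$$
As $c$ does not depend on $P$, (\ref{contract}) holds for $P$ large. We fix such a $P$, and then $\epsilon_{0}$.

{\bf Step 2:} {\it We obtain (\ref{stab}) under (A1) and (A2) alone.}

Let $K$ apply $K_{0}$ afresh on each interval $I_{\nu}:=[\nu P,(\nu+1)P]$, $\nu=0,1,\ldots$. This is a linear periodic controller. The closed loop equation is
$$
x=(A+\tilde BK\tilde C)x+d+\tilde BKv.
$$
By (H1) and (A1), the delays in $A$ and $\tilde B$ have a positive lower bound, uniformly for $|\epsilon|\leq\epsilon_{0}$. On each bounded interval the operator $A+\tilde BK\tilde C$ is therefore nilpotent, with index and norm bounded independently of $\tau$. So the loop has a unique, causal, solution, and the solution operator on $[0,P]$ is bounded uniformly in $\tau$. This part of the argument does not use (A2).

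Put $\psi_{\nu}:=\|(x,u)\|_{[\nu P-\ell,\nu P]}$, so that $\psi_{0}=0$. After a translation of time, the restriction of $(x,u)$ to $I_{\nu}$ solves the loop with controller $K_{0}$ and two sets of disturbances. One is the restriction of $(d,v)$ to $I_{\nu}$. The other comes from the values of $(x,u)$ before time $\nu P$. It satisfies (A3), with $\varphi\leq c_{2}\psi_{\nu}$, where $c_{2}$ depends only on the coefficients of the plant. Take $\eta=1/(2c_{2})$ in Step 1. By linearity,
$$
\psi_{\nu+1}\leq\tfrac12e^{-\gamma P}\psi_{\nu}+c'\|(d,v)\|_{I_{\nu}},\qquad
\|(x,u)\|_{I_{\nu}}\leq c'\big(\psi_{\nu}+\|(d,v)\|_{I_{\nu}}\big),
$$
with $c'$ independent of $\nu$ and $\tau$. The first inequality bounds the $\ell^{2}$ norm of the sequence $e^{\gamma\nu P}\psi_{\nu}$ by a multiple of $\|(d,v)\|_{\gamma}$. The second then gives (\ref{stab}).

{\bf Step 3:} {\it The same controller achieves (\ref{stab}) without (A2).}

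Let $\epsilon'$ be the orthogonal projection of $\epsilon$ on $V$, and put $\tau':=\bar\tau+\epsilon'$. For each exponent $k$ of $H$ we have $k\cdot\tau=k\cdot\tau'$. Hence $H[\tau]=H[\tau']$. By (\ref{bez}), $\tilde C(I-A)^{-1}=\tilde CX+HY$. The output of $(\Sigma_{\tau})$ can thus be written
\begin{equation}
\label{io}
y=H[\tau']\big(u+Y[\tau]d\big)+(\tilde CX)[\tau]d+v.
\end{equation}
It follows that $(u,y)$ are also the closed loop control and output of $(\Sigma_{\tau'})$ for the disturbances
$$
d':=\tilde B[\tau']Y[\tau]d,\qquad v':=(\tilde CX)[\tau]d+v.
$$
Step 2 applies to $\tau'$. It bounds $\|u\|_{\gamma}+\|y\|_{\gamma}$ by a fixed multiple of $\|d\|_{\gamma}+\|v\|_{\gamma}$. By (\ref{bez}) again, the state of $(\Sigma_{\tau})$ is
\begin{equation}
\label{recover}
x=X'(\tilde Bu+d)+Y'(y-v),
\end{equation}
and (\ref{stab}) follows. If $H=0$, then (\ref{io}) and (\ref{recover}) show directly that $K=0$ achieves (\ref{stab}).

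{\bf Step 4:} {\it We remove (A1).}

Add $1$ to each nominal lag. Condition (b) does not involve the lags, so Steps 1--3 provide a controller $K$ for the modified nominal plant. Then $S_{1}KS_{1}$ is a linear periodic controller with the properties required for the original one. We have shown that (b) implies (c).

{\bf Step 5:} {\it Condition (a) implies condition (b).}

Take $\tau=\bar\tau$, and let $c$ be the constant in (\ref{stab}). For $s\in\C$ put $z(s):=(e^{-s\bar h_{1}},\ldots,e^{-s\bar h_{N}})$. By (H2) and Kronecker's theorem, the points $z(s)$ with $\operatorname{Re}s=\sigma$ are dense in the torus $\{|z_{i}|=e^{-\sigma\bar h_{i}}\}$.

Take a unit vector $\xi\in\C^{n}$ and a number $s$ with $\varrho:=\operatorname{Re}s+\gamma>0$. Let $d(t):=e^{-(\bar s+2\gamma)t}\xi$ for $t\geq0$. Then $\|d\|_{\gamma}=(2\varrho)^{-1/2}$, and the Laplace transform of $d$ at $s$ is $\xi/(2\varrho)$. Applying (\ref{stab}) to the real and imaginary parts of $d$, we find a solution $(x,u)$ of the first equation in (\ref{plant}) with $\|x\|_{\gamma}+\|u\|_{\gamma}\leq2c(2\varrho)^{-1/2}$. By the Cauchy--Schwarz inequality, the norms of their Laplace transforms at $s$ sum to at most $2c/(2\varrho)$. Transforming the equation and multiplying by $\xi^{*}$ gives
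$$
1\;\leq\;2c\,e^{\gamma|\bar a|}\,\big|\,\xi^{*}[\,I-A(z(s)),\ B(z(s))\,]\,\big|.
$$
By density and continuity this inequality holds with any $z\in{\cal Z}_{\gamma}$ in place of $z(s)$. This is the first rank condition.

Next, (\ref{stab}) with $d=v=0$ shows that $K0=0$. For any signal $x$, the pair $(x,0)$ is therefore the closed loop solution for $d=(I-A)x$ and $v=-\tilde Cx$. By causality, for all $T>0$ and all complex signals $x$,
\begin{equation}
\label{detect}
\|\one_{[0,T]}x\|_{\gamma}\leq2c\,\big(\|\one_{[0,T]}(I-A)x\|_{\gamma}+\|\one_{[0,T]}\tilde Cx\|_{\gamma}\big).
\end{equation}
Suppose that $(I-A(z))\xi=0$ and $C(z)\xi=0$ for some $z\in{\cal Z}_{\gamma}$ and some unit vector $\xi$. Choose $s_{j}$ with a fixed real part $\sigma\geq-\gamma$ and $z(s_{j})\rightarrow z$. Put $x_{j}(t):=e^{s_{j}t}\xi$ for $t\geq0$. The signals $(I-A)x_{j}$ and $\tilde Cx_{j}$ are uniformly bounded on $[0,\ell]$ and tend uniformly to zero on $[\ell,T]$. In the limit, (\ref{detect}) bounds $\int_{0}^{T}e^{2(\sigma+\gamma)t}dt$ independently of $T$. This is impossible, so the second rank condition holds. \qed

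\section{Proof of Theorem \ref{cons}}

{\bf Step 1:} {\it There is a linear isometry $R$ of ${\cal X}$ such that $R^{2}=I$ and $RG(t)=G(-t)R$ for all $t$.}

For the wave equation, $R$ changes the sign of the velocity. The general case is also standard, and we include the argument. The orthogonal complement of a subspace invariant under the group is invariant. By Zorn's lemma, ${\cal X}$ is therefore an orthogonal sum of subspaces, each of which is the closed span of an orbit $\{G(t)e\,:\,t\in\R\}$. Since the inner product is real,
$$
\langle G(t)e,G(s)e\rangle=\langle e,G(s-t)e\rangle=\langle G(-t)e,G(-s)e\rangle.
$$
So the rule $RG(t)e:=G(-t)e$ extends to a linear isometry of each subspace. The sum of these isometries has the stated properties.

{\bf Step 2:} {\it We construct the controller and verify (a) and (b).}

Let $\Phi^{\dagger}$ be a bounded right inverse of $\Phi$, and $\Psi^{\dagger}$ a bounded left inverse of $\Psi$. Put $\xi(t):=G(-t)x(t)$. This function is constant on any interval in which no input reaches the plant. The controller uses two operations.

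{\it Reading} on $[t_{0},t_{0}+T]$ means computing $G(-t_{0})\Psi^{\dagger}y(t_{0}+.)$. If $\xi(.)$ has the constant value $\xi$ on $[t_{0}-b,t_{0}+T-b]$, the result is $G(-b)\xi$.

{\it Writing} $\zeta\in{\cal X}$ on $[t_{1},t_{1}+T]$ means applying $u(t_{1}+.)=\Phi^{\dagger}G(t_{1})\zeta$. This input reaches the plant during $[t_{1}+a,t_{1}+T+a]$, and it adds $G(-a)\zeta$ to $\xi(.)$.

Divide $[0,P]$ into two halves of length $\ell+2T$. In each half the controller waits for time $\ell$, reads for time $T$ and writes for time $T$. The control is zero except during writing. If the first reading is $\zeta_{1}$, it writes $R\zeta_{1}$. If the second reading is $\zeta_{2}$, it writes $-R\zeta_{2}$. This procedure is repeated in every period, with the clock reset to zero.

Because $a+b\leq\ell$, each reading sees an unforced motion, after all earlier inputs have taken effect. Let $\xi_{0}:=\xi(a)$ be the value of $\xi(.)$ once the initial control history has acted, and put
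$$
{\cal R}:=G(-a)RG(-b)=G(b-a)R.
$$
After the first writing the value of $\xi(.)$ is $(I+{\cal R})\xi_{0}$. After the second it is $(I-{\cal R})(I+{\cal R})\xi_{0}$. But
$$
{\cal R}^{2}=G(b-a)G(a-b)R^{2}=I,
$$
whatever the values of $a$ and $b$. Hence $\xi(P+a)=0$. All later readings are then zero, and so are all later controls. This proves (a). Assertion (b) holds because $G(.)$ and $R$ are isometries and $\Phi$ and $\Phi^{\dagger}$ are bounded. \qed

\section{Appendix}

Here we prove Lemma \ref{echo}. As in \cite[Appendix]{BV} and \cite{WZ}, the construction rests on Dirichlet's theorem on simultaneous approximation \cite[Thms.~200 and 201]{HW}.

\begin{lem}
\label{dirichlet}
Given finitely many real numbers $\theta_{i}$ and $\eta>0$, there are arbitrarily large integers $q$ such that $\dist(q\theta_{i},\Z)\leq\eta$ for all $i$.
\end{lem}

{\it Choice of echoes.} Choose a basis $k^{1},\ldots,k^{s}$ of $V$ from among the exponents of $H$. For each $l$ choose an entry $(i_{l},j_{l})$ of $H$ in which $z^{k^{l}}$ has a non-zero coefficient $\eta_{l}$, and put $\theta_{l}:=k^{l}\cdot\bar\tau$. All exponents of a given entry of $H$ have the same lag components. By (H2), distinct exponents of that entry give distinct values of $k\cdot\bar\tau$, and only finitely many of these values lie in any bounded interval. We can therefore choose $\rho\leq\frac14$, the reciprocal of a positive integer, such that
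\begin{equation}
\label{gap}
|k\cdot\bar\tau-\theta_{l}|\geq10\rho\quad\mbox{for each $l$ and each exponent $k\neq k^{l}$ of the entry $(i_{l},j_{l})$.}
\end{equation}
Take an integer $L_{1}\geq\max_{l}\theta_{l}+2$, and put $L:=2sL_{1}$. Each round is divided into $2s$ consecutive {\it stages} of length $L_{1}$. These choices depend only on the nominal plant. Write $T^{*}:=T_{J'}$.

{\it Passes.} In round $j$, cut each scalar component of $g$ into pieces supported in the intervals $[i\rho,(i+1)\rho]$, and translate each piece to $[0,\rho]$. This gives at most $n_{j}T_{j}/\rho$ {\it packets}, each of norm at most $\|g\|$. Known translations can be applied to stored functions. It is therefore enough to approximate $S_{k\cdot\epsilon}\phi$ for each packet $\phi$ and each $k\in\Gamma_{j}$.

Write the orthogonal projection of $k$ on $V$ as $\sum_{l}\lambda_{l}k^{l}$. For $\epsilon\in V$ and any number $\kappa_{0}$,
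\begin{equation}
\label{split}
k\cdot\epsilon=\sum_{l=1}^{s}\big[(\kappa_{0}+\lambda_{l})\,k^{l}\cdot\epsilon-\kappa_{0}\,k^{l}\cdot\epsilon\big].
\end{equation}
A {\it pass} of type $l$ and factor $\kappa$, defined below, approximates $S_{\kappa\,k^{l}\cdot\epsilon}$ within one stage. To each pair $(\phi,k)$ we assign a chain of $2s$ passes, with the types and factors appearing in (\ref{split}). All chains of a round run in parallel.

Let $Z$ be the total number of passes in all rounds. It does not depend on $\kappa_{0}$. Choose $\kappa_{0}$ so large that every factor satisfies $|\kappa|>6Z$, and let $\kappa^{*}$ be the largest value of $|\kappa|$.

{\it Lanes.} By Lemma \ref{dirichlet}, there is a number $\delta=1/q\leq\rho/(2s)$ such that
$$
\dist(k\cdot\bar\tau,\delta\Z)\leq\delta/(2\kappa^{*})\quad\mbox{for all }k\in\Gamma(T^{*}).
$$
Choose $\epsilon_{1}\leq1/(2c_{0})$ such that $|k|\epsilon_{1}\leq\delta/(2\kappa^{*})$ for these $k$. Then, for $|\epsilon|\leq\epsilon_{1}$ and $k\in\Gamma(T^{*})$,
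\begin{equation}
\label{resonance}
\max\big\{\dist(k\cdot\bar\tau,\delta\Z),\ \dist(k\cdot\tau,\delta\Z),\ |k\cdot\epsilon|\big\}\;\leq\;\delta/\kappa^{*}.
\end{equation}
Note that $k^{1},\ldots,k^{s}\in\Gamma(T^{*})$. Number the passes $\nu=1,\ldots,Z$, and give pass $\nu$ the {\it lane}
$$
\Lambda_{\nu}:=\delta\,\Big(\Z+\Big(\frac{\nu-1}{Z},\frac{\nu}{Z}\Big)\Big),\qquad\mbox{with centre points }\ \delta(\Z+\zeta_{\nu}),\quad\zeta_{\nu}:=\frac{\nu-1/2}{Z}.
$$
The lanes are pairwise disjoint and invariant under integer translations.

{\it Compression and expansion.} Fix a pass $\nu$ with factor $\kappa$. Define operators $E$ and $Q$ on $L^{2}(\R)$ as follows. Put
$$
(Ef)\big(\delta(i+\zeta_{\nu}+\sigma/\kappa)\big):=|\kappa|^{1/2}f\big(\delta(i+\sigma)\big)\quad\mbox{for }i\in\Z,\ \sigma\in[0,1),
$$
and $Ef:=0$ at all other points. Put
$$
(Qf)(t):=|\kappa|^{-1/2}\sum_{i\in\Z}\one_{[-1,2)}(\sigma_{i})\,f\big(\delta(i+\zeta_{\nu}+\sigma_{i}/\kappa)\big),\qquad\sigma_{i}:=t/\delta-i.
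$$
The operator $E$ is an isometry. It moves supports by at most $\delta$, and $Ef$ vanishes at distance more than $\delta/|\kappa|$ from the centre points of $\Lambda_{\nu}$. The value $(Qf)(t)$ involves $f$ only at points that are within $2\delta$ of $t$ and within $2\delta/|\kappa|$ of a centre point. At each $t$ the sum has three terms, and different terms use $f$ on disjoint intervals, so $\|Q\|\leq\sqrt3$. We claim that
\begin{equation}
\label{dilate}
QS_{\theta}E=S_{\kappa\theta}\qquad\mbox{whenever }|\kappa\theta|\leq\delta.
\end{equation}
Indeed, since $|\kappa|>6$, for $\sigma_{i}\in[-1,2)$ we have
$$
(S_{\theta}Ef)\big(\delta(i+\zeta_{\nu}+\sigma_{i}/\kappa)\big)=|\kappa|^{1/2}f(t-\kappa\theta)\,\one_{[0,1)}(\sigma_{i}-\kappa\theta/\delta).
$$
Exactly one integer $i$ satisfies $\sigma_{i}-\kappa\theta/\delta\in[0,1)$, and for it $\sigma_{i}\in[-1,2)$. Summing over $i$ proves (\ref{dilate}).

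{\it Definition of a pass.} Put $I:=[-\rho,2\rho]$. Consider pass $\nu$, of type $l$ and factor $\kappa$, in round $j$. Write its stage as $[t_{0}-1,t_{0}-1+L_{1}]$, where $t_{0}$ is an integer. The pass receives a stored scalar function $f$ supported in $I$. It adds the probe $\mu_{j}S_{t_{0}}Ef$ to component $j_{l}$ of the control, and it returns
\begin{equation}
\label{readout}
f^{+}:=\frac{1}{\mu_{j}\eta_{l}}\;\one_{I}\,Q\,S_{-t_{0}-\theta_{l}}\,(y-\hat w)_{i_{l}}.
\end{equation}
The probe is supported in $t_{0}+[-2\rho,3\rho]$, and (\ref{readout}) uses $y$ only on $t_{0}+\theta_{l}+[-3\rho,4\rho]$. Both intervals lie in the stage. So the rounds are causal, bounded and linear, and they do not involve $\tau$. This is assertion (i).

{\it Analysis of a pass.} On $[0,T^{*}]$ we have
$$
y-\hat w=(y^{0}-\hat w)+\sum_{k\in\Gamma(T^{*})}H_{k}S_{k\cdot\tau}u,
$$
where $u$ is the sum of all the probes. We examine the contributions to (\ref{readout}).

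Consider first the probe of another pass $\nu'$, with factor $\kappa'$. By (\ref{resonance}), each of its translates by $k\cdot\tau$, $k\in\Gamma(T^{*})$, is supported within $2\delta/|\kappa'|<\delta/(2Z)$ of the centre points of $\Lambda_{\nu'}$, and hence in $\Lambda_{\nu'}$. Again by (\ref{resonance}), formula (\ref{readout}) uses $y$ only within $3\delta/|\kappa|<\delta/(2Z)$ of the centre points of $\Lambda_{\nu}$, and hence only in $\Lambda_{\nu}$. The other passes therefore contribute nothing, however large their probes may be.

Consider next the probe of pass $\nu$ itself. Only the entry $(i_{l},j_{l})$ of $H$ is relevant. An exponent $k\neq k^{l}$ contributes a multiple of $\one_{I}QS_{k\cdot\tau-\theta_{l}}Ef$. Here $|k\cdot\tau-\theta_{l}|\geq9\rho$, by (\ref{gap}) and (\ref{resonance}). Since $Ef$ is supported in $[-2\rho,3\rho]$ and $\one_{I}Q$ uses its argument only on $[-3\rho,4\rho]$, this contribution vanishes too. By (\ref{dilate}), the exponent $k^{l}$ contributes
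$$
\one_{I}QS_{k^{l}\cdot\epsilon}Ef=\one_{I}S_{\kappa\,k^{l}\cdot\epsilon}f.
$$
The only remaining term is $y^{0}-\hat w$. Consequently
\begin{equation}
\label{onepass}
\|f^{+}-\one_{I}S_{\kappa\,k^{l}\cdot\epsilon}f\|\;\leq\;c_{3}\,e/\mu_{j},\qquad c_{3}:=\sqrt3/\min_{l}|\eta_{l}|.
\end{equation}

{\it Completion of the proof.} Start a chain with a packet $\phi$, and feed the result of each pass into the next. The shifts in the chain have total length at most $2s\delta\leq\rho$. The exact translates of $\phi$ thus remain supported in $I$, and multiplication by $\one_{I}$ does not change them. The operators $\one_{I}S_{\theta}$ have norm at most $1$, so the errors in (\ref{onepass}) accumulate additively. By (\ref{split}), the chain returns $S_{k\cdot\epsilon}\phi$ with an error of at most $2sc_{3}e/\mu_{j}$. Each of its probes has norm at most $\mu_{j}\|g\|+2sc_{3}e$.

For each $k\in\Gamma_{j}$, translate the results back to the original positions of the packets, add them, and apply $S_{k\cdot\bar\tau}$. This defines $\hat g_{k}$. There are at most $n_{j}T_{j}/\rho$ packets, and at most $2s(\#\Gamma_{j})n_{j}T_{j}/\rho$ probes in the round. The triangle inequality now gives both estimates in (ii), with $c_{1}:=2s(1+2sc_{3})/\rho$. \qed

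\end{document}
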